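\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\begin{document}

\title{Sharp bounds on the effect of inhomogeneities on gravitational waves from binaries of compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far backreaction from cosmic structure can change the amplitude of gravitational waves from inspiralling binaries. Numerical work on a two-domain model in Buchert's framework has shown that the amplitude, and the redshift $z_{\min}$ at which it is smallest, depend on the inhomogeneities. We determine their extreme values over models with any number of Friedmann dust regions and voids, for any $\Lambda\ge0$. We fix the present Hubble rate, the density parameters with $\Omega_m+\Omega_\Lambda\le1$, and a time before which no region recollapses. This time must exceed the age of the empty universe, which is $1/H_0$ for $\Lambda=0$. We prove that every such model has a unique amplitude minimum, and that it lies between two extremal models: the homogeneous universe, and an empty void combined with a single wall. The ordering holds for the Hubble rate at all redshifts, for the amplitude up to the turnover of the angular diameter distance, and for $z_{\min}$. For $\Lambda=0$, $\Omega_m=0.31$ and no closed regions, it gives $3.60\le z_{\min}\le4.24$, against $2.63$ in the $\Lambda$CDM model.
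\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves from compact binaries have been observed since 2015 \cite{Abbott}. Converting a measured strain into properties of the source requires a relation between distance and redshift, which is normally taken from a Friedmann-Lema\^itre-Robertson-Walker (FLRW) model. At fixed masses and observed frequency, the inspiral amplitude is proportional to $(1+z)^{5/3}/D_L$. Rosado {\it et al.} \cite{Rosado} emphasized that this factor passes through a minimum, at $z_{\min}\approx2.63$ in the $\Lambda$CDM model. Sufficiently massive binaries therefore remain detectable at very high redshift.

The late Universe contains voids and collapsing structures, and its average expansion need not obey the Friedmann equations. Buchert's formalism \cite{Buchert} describes the difference through a backreaction term. Its actual size is debated \cite{Ishibashi,Mattsson}, and present data do not exclude a significant value \cite{Koksbang26}. It is commonly modelled by ensembles of FLRW regions, with two members \cite{Rasanen06} or many \cite{Rasanen08}; see also the partitioning scheme of Ref.~\cite{Wiegand}. Distances then follow from the covariant scheme of R\"as\"anen \cite{Rasanen09,Rasanen10}, which agrees well with ray tracing through a two-region ensemble \cite{Koksbang19}.

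Pandey, Sarkar, Ali and Majumdar \cite{Pandey22} applied these tools to gravitational waves. For one void and one closed wall they found numerically that the amplitude departs from its $\Lambda$CDM form and that $z_{\min}$ moves. They proposed multi-domain models as the next step. Later work added viscosity to a two-domain model \cite{Pandey23} and examined standard sirens under scaling forms of backreaction \cite{Koksbang22}. Multi-domain models have been applied numerically to the future expansion \cite{Halder} and to reionization \cite{Pandey26}. Each of these studies adopts a particular family of inhomogeneities, so it does not show what another family could do. The closest general results known to us are those of R\"as\"anen \cite{RasanenBound}. For irrotational dust with $\Lambda=0$ he showed that $Ht\le1$, and that the deceleration parameter obeys $q\ge2-2/(Ht)^2$ if no region contracts. These bounds refer to the age and do not locate the amplitude minimum.

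Our aim is to treat all distributions of FLRW regions at once. We show that, at fixed present parameters and earliest recollapse time, the void--wall model is extremal. It gives the faintest sources and the smallest $z_{\min}$, while the homogeneous model gives the brightest sources and the largest $z_{\min}$. The two-domain curves of Ref.~\cite{Pandey22} with an empty Milne void thus bound all their multi-domain refinements. As in that work, we take the ensemble description and the covariant scheme as the definition of the model. Within it no approximation is made.

Section \ref{S2} sets up the multi-domain model and constructs the two extremal cases. Section \ref{S3} bounds the expansion rate and the distance. Section \ref{S4} derives the results for the amplitude and gives explicit examples. Section \ref{S5} concludes.

\section{A multi-domain model of backreaction in Buchert's formalism}\label{S2}

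We set $c=1$ and omit the label of the averaging domain. For irrotational dust, the volume scale factor $a$ satisfies \cite{Buchert}
\begin{equation}\label{buchert}
3\frac{\ddot a}{a}=-4\pi G\langle\rho\rangle+\Q+\Lambda,\qquad \langle\rho\rangle\propto a^{-3},
\end{equation}
where $\Q$ is the backreaction. We write
\begin{equation}
V=\frac{1}{4\pi G\langle\rho\rangle},\qquad H=\frac{\dot a}{a}=\frac{\dot V}{3V},\qquad \omega=\sqrt{\Lambda/3}\ge0 .
\end{equation}
The present density parameters are $\Omega_m=2/(3V_0H_0^2)$ and $\Omega_\Lambda=\omega^2/H_0^2$.

All regions start from a big bang at $t=0$. We normalize the scale factor $\ell$ of a dust region by $4\pi G\rho=\ell^{-3}$. With $h=\dot\ell/\ell$ and $\kappa=k/\ell^2$, its Friedmann equations are
\begin{equation}\label{friedmann}
h^2=\frac{2}{3\ell^3}+\omega^2-\kappa,\qquad \frac{\ddot\ell}{\ell}=\omega^2-\frac{1}{3\ell^3},\qquad \dot h=\kappa-\frac1{\ell^3}.
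\end{equation}
A region is specified by the real constant $k$, and it recollapses exactly when $k>\Lambda^{1/3}$. An empty void has scale factor $S=\sinh(\omega t)/\omega$, which means $S=t$ for $\Lambda=0$. Its expansion rate $v=\dot S/S$ obeys $v^2-\omega^2=-\dot v=S^{-2}$.

A {\it multi-domain model} consists of any finite number of dust regions, with distinct $k_i$ and mass fractions $m_i>0$, together with any amount of void:
\begin{equation}\label{model}
V(t)=\sum_i m_i\ell_i(t)^3+bS(t)^3,\qquad \sum_i m_i=1,\qquad b\ge0 .
\end{equation}
Regions may be contracting, but none has completed its collapse at the present time $t_0$. The backreaction is six times the volume-weighted variance of the regional expansion rates \cite{Wiegand}, so $\Q\ge0$.

Following Ref.~\cite{RasanenBound}, we use the largest possible rate, that of the void, as a reference. For each region define
\begin{equation}
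X=\ell^{3/2}(v-h),\qquad Y=\ell^3(v-h).
\end{equation}
Taking the mean and the variance of $v-h$ gives
\begin{equation}\label{moments}
V(v-H)=\sum_i m_iY_i,\qquad \Q=\frac6V\sum_i m_iX_i^2-6(v-H)^2 .
\end{equation}
Our bounds rest on the fact that $X$ and $Y$ depend on the curvature in opposite ways.

\begin{lemma}\label{L1}
During the lifetime of a region the following hold.

(i) $X$ and $Y$ are positive. At fixed $t$, $X$ is strictly increasing in $k$, while $h$ and $Y$ are strictly decreasing in $k$.

(ii) If $k\ge\Lambda^{1/3}$, then $X$ is non-decreasing in $t$.

(iii) $X^2<2/3$ and $\dot Y>-1$.
\end{lemma}

\begin{proof}
As $t\to0$ we have $\ell^3=\frac32t^2[1+O(t^{2/3})]$ and $h=\frac{2}{3t}[1+O(t^{2/3})]$.

Let $k_1<k_2$. The first of Eqs.~(\ref{friedmann}) gives $\ell_1>\ell_2$ at early times. The Wronskian $\ell_1\ell_2(h_1-h_2)$ vanishes at $t=0$ and has derivative $\frac13\ell_1\ell_2(\ell_2^{-3}-\ell_1^{-3})$. Hence $\ell_1/\ell_2$ keeps growing, and $\ell_1>\ell_2$ and $h_1>h_2$ throughout. It follows that $\kappa_1<\kappa_2$. For $k_2\ge0$ this is clear from $\kappa=k/\ell^2$. For $k_2<0$ both regions expand, and it follows from $\kappa=2/(3\ell^3)+\omega^2-h^2$.

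The function $U=\ell\dot S-\dot\ell S$ obeys $U(0)=0$ and $\dot U=S/(3\ell^2)$. Therefore
\begin{equation}\label{Yint}
Y=\frac{\ell^2U}{S}=\frac{1}{3S(t)}\int_0^tS(\sigma)\Big[\frac{\ell(t)}{\ell(\sigma)}\Big]^2d\sigma>0 .
\end{equation}
Since $\ell(t)/\ell(\sigma)=\exp\int_\sigma^th\,dt'$ decreases with $k$, so does $Y$.

Now put $Z=SX=\ell^{1/2}U>0$. Then $\dot Z=\frac12hZ+S/(3\ell^{3/2})$. Differentiating again and using Eqs.~(\ref{friedmann}), we obtain a linear equation:
\begin{equation}\label{Z}
\ddot Z=\Big(\frac{\dot h}{2}+\frac{h^2}{4}+\frac1{3\ell^3}\Big)Z=\frac{\kappa+\omega^2}{4}\,Z .
\end{equation}
Its initial values, $Z(0)=0$ and $\dot Z(0)=1/\sqrt6$, do not depend on $k$. Moreover
\begin{equation}
\dot Z_2Z_1-\dot Z_1Z_2=\frac14\int_0^t(\kappa_2-\kappa_1)Z_1Z_2\,d\sigma>0 .
\end{equation}
So $X_2/X_1=Z_2/Z_1$ increases from $1$, which completes (i).

Equation (\ref{Z}) and $\ddot S=\omega^2S$ also give
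\begin{equation}
S^2\dot X=\frac14\int_0^t(\kappa-\Lambda)S^2X\,d\sigma .
\end{equation}
For $\Lambda=0$ and $k\ge0$ the integrand is non-negative. For $\Lambda>0$, the Friedmann equation at $\ell=\Lambda^{-1/3}$ reads $\dot\ell^2=\Lambda^{1/3}-k$. A region with $k\ge\Lambda^{1/3}$ never exceeds this size, so $\kappa\ge\Lambda$. This proves (ii).

At recollapse, $\ell\to0$ and $\ell^3h^2\to2/3$, so $X^2\to2/3$. Given a region existing at time $t$, choose one with larger $k$ that recollapses after $t$. Parts (i) and (ii) then give $X^2<2/3$. Finally, Eq.~(\ref{Yint}) yields $\dot Y=\frac13+(2h-v)Y=\frac13+vY-2X^2>-1$.
\end{proof}

A first consequence of Eq.~(\ref{moments}) and part (iii) is that every multi-domain model satisfies
\begin{equation}\label{Qbound}
0\le\Q<16\pi G\langle\rho\rangle,\qquad -\tfrac32\Omega_m-\Omega_\Lambda<q_0\le\tfrac12\Omega_m-\Omega_\Lambda ,
\end{equation}
where $q=-\ddot a/(aH^2)$. The constant $16\pi$ is optimal. It is approached by a void and one closed region as that region recollapses, because then $X^2\to2/3$ and $v-H=Y/V\to0$.

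We now specify the class of models to be compared. Fix $H_0>0$, $\Omega_m>0$ and $\Omega_\Lambda\ge0$ with $\Omega_m+\Omega_\Lambda\le1$. Equivalently,
\begin{equation}\label{open}
V_0(H_0^2-\omega^2)=\frac{2(1-\Omega_\Lambda)}{3\Omega_m}\ge\frac23 .
\end{equation}
Let $t_H$ be the age of the empty universe with these $H_0$ and $\Lambda$, so that $v(t_H)=H_0$. For $\Lambda=0$ it is $1/H_0$. Fix also a time $t_c$ with $t_H<t_c\le\infty$.

We call a multi-domain model {\it admissible} if it has the given $H_0$, $\Omega_m$ and $\Omega_\Lambda$, and none of its regions recollapses before $t_c$. The last condition reads $k_i\le k_w$. Here the {\it wall}, labelled $w$, is the region that recollapses at $t_c$, with $k_w=\Lambda^{1/3}$ if $t_c=\infty$. The age, the number of regions and their weights are left free.

One admissible model is the homogeneous model $F$. It is a single region with $k\le0$, and
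\begin{equation}
H_F^2=H_0^2\big[\Omega_m(1+z)^3+(1-\Omega_m-\Omega_\Lambda)(1+z)^2+\Omega_\Lambda\big].
\end{equation}
The other extreme puts all the mass into the wall. Define
\begin{equation}
\Gamma(\sigma)=V_0[v(\sigma)-H_0]-Y_w(\sigma),\qquad 0<\sigma\le t_H .
\end{equation}
Since $\Gamma(0^+)=+\infty$ and $\Gamma(t_H)<0$, it has a largest zero $t_*<t_H$. The {\it void--wall model} $W$ has age $t_*$ and volume
\begin{equation}\label{W}
V_W=\ell_w^3+b_*S^3,\qquad b_*=\frac{V_0-\ell_w(t_*)^3}{S(t_*)^3}.
\end{equation}

\begin{lemma}\label{L2}
The model $W$ is admissible and has $H_W>0$ on $(0,t_*]$. Every other admissible model has age $t_0<t_*$. If $\Omega_m\le\frac23(1-\Omega_\Lambda)$, then $W$ is the only admissible model built from the wall and a void.
\end{lemma}

\begin{proof}
Suppose $b_*<0$, that is, $\ell_w(t_*)^3>V_0$. Then $\Gamma(t_*)=0$ forces $h_w(t_*)>H_0$, and Eq.~(\ref{open}) gives $\ell_w^3(h_w^2-\omega^2)>2/3$. This contradicts Eq.~(\ref{friedmann}) with $k_w\ge0$. Thus $b_*\ge0$. By construction $V_W(t_*)=V_0$, and Eq.~(\ref{moments}) gives $H_W(t_*)=H_0$.

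For any admissible model, Eq.~(\ref{moments}) gives $v(t_0)>H_0$, so $t_0<t_H$. Lemma \ref{L1}(i) gives $\Gamma(t_0)\ge0$, with equality only if the wall is its sole dust region. Hence $t_0\le t_*$, with equality only for $W$. If $\Omega_m\le\frac23(1-\Omega_\Lambda)$, Lemma \ref{L1}(iii) gives
\begin{equation}
\dot\Gamma<1-V_0/S(t_H)^2=1-V_0(H_0^2-\omega^2)\le0 ,
\end{equation}
so the zero of $\Gamma$ is unique.

It remains to show that $H_W>0$. This is clear unless the wall turns around at $t_m=t_c/2<t_*$, and then we need only consider $t_m\le t\le t_*$. At $t_*$ we have $0<\dot V_W\le3b_*S^2\dot S$ and $V_0\ge b_*S^3$. Therefore $V_0(H_0^2-\omega^2)\le b_*S(t_*)$. Using Eq.~(\ref{open}) and $S(t_*)\le S(2t_m)=2S(t_m)\dot S(t_m)$, we find
\begin{equation}
b_*\ge\frac{1}{3S(t_m)\dot S(t_m)} .
\end{equation}
For $t\ge t_m$ the void therefore contributes $3b_*S^2\dot S\ge S(t_m)\ge t_m$ to $\dot V_W$. If $\ell_m$ is the maximal size of the wall, Eq.~(\ref{friedmann}) gives $\dot\ell_w^2\le\frac23(1/\ell_w-1/\ell_m)$. Consequently
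\begin{equation}
\Big(\frac{d\ell_w^3}{dt}\Big)^2\le6\ell_w^3\Big(1-\frac{\ell_w}{\ell_m}\Big)\le\frac{81}{128}\,\ell_m^3<\frac{3\pi^2}{8}\,\ell_m^3\le t_m^2 ,
\end{equation}
where the last step follows by integrating $d\ell_w/\dot\ell_w$. The void always gains more volume than the wall loses.
\end{proof}

\section{Bounds on the expansion rate and distance in the backreaction framework}\label{S3}

In the covariant scheme \cite{Rasanen09,Rasanen10}, the redshift and the angular diameter distance $D$ obey
\begin{equation}\label{scheme}
x\equiv1+z=\frac1a,\qquad H\big(x^2HD'\big)'=-\frac{x^3}{V_0}D,\qquad D(0)=0,\quad D'(0)=\frac1{H_0}.
\end{equation}
A prime denotes $d/dz$, and $D_L=x^2D$. With $N=\ln x$, Eq.~(\ref{buchert}) becomes
\begin{equation}\label{HN}
\frac{dH^2}{dN}=2H^2+\frac23\Big(\frac1V-\Lambda-\Q\Big),\qquad V=\frac{V_0}{x^3}.
\end{equation}
Two admissible models reach a given redshift at different times, so Lemma \ref{L1} does not compare them directly. We have to follow their ages together with their expansion rates.

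\begin{theorem}\label{T1}
Every admissible model has $H>0$ throughout its past, and
\begin{equation}
H_W(z)\le H(z)\le H_F(z)\qquad\text{for all }z>0 .
\end{equation}
The left inequality is strict unless the model is $W$, and the right one is strict unless it is $F$.
\end{theorem}

\begin{proof}
We follow the model backwards from $t_0$ for as long as $H>0$. Equation (\ref{HN}) gives
\begin{equation}
\frac{d}{dN}\big[x^{-2}(H_F^2-H^2)\big]=\frac23x^{-2}\Q .
\end{equation}
By Lemma \ref{L1}(i), different regions expand at different rates. So $\Q>0$ unless the model is $F$, which proves the upper bound.

For the lower bound, suppose the model is not $W$. Let $t(z)$ and $\tau(z)$ be the times at which the model and $W$ reach redshift $z$. Put
\begin{equation}
\eta=H^2-H_W^2,\qquad \epsilon=v(t)-H>0,\qquad \epsilon_W=v(\tau)-H_W>0 .
\end{equation}
At $z=0$ we have $\eta=0$, and $\tau>t$ by Lemma \ref{L2}. While $\tau\ge t$, Lemma \ref{L1} gives
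\begin{equation}\label{chain}
\sum_im_iX_i(t)^2\le X_w(t)^2\le X_w(\tau)^2 .
\end{equation}
Both models have the same $V$ at a given $z$, so Eq.~(\ref{moments}) implies $\Q_W-\Q\ge6(\epsilon^2-\epsilon_W^2)$. Also $\epsilon-\epsilon_W=v(t)-v(\tau)-\eta/(H+H_W)$. Equation (\ref{HN}) then gives
\begin{equation}\label{eta}
\frac{d\eta}{dN}\ge\Big[2-\frac{4(\epsilon+\epsilon_W)}{H+H_W}\Big]\eta+4(\epsilon+\epsilon_W)\,[v(t)-v(\tau)] .
\end{equation}
The last term is positive when $\tau>t$. An integrating factor shows that $\eta>0$ for $z>0$, up to and including the first redshift at which $\tau=t$, if there is one. At such a redshift, however, Eq.~(\ref{moments}) and Lemma \ref{L1}(i) would give
\begin{equation}\label{cross}
V\epsilon=\sum_im_iY_i(t)\ge Y_w(t)=V\epsilon_W ,
\end{equation}
that is, $H\le H_W$. This is a contradiction. Hence $\tau>t$ and $H>H_W$ on the whole expanding branch. Since $H_W$ is positive and continuous, $H$ cannot vanish at a finite redshift, and the branch extends to the big bang.
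\end{proof}

The theorem also bounds the drift of the averaged redshift, $\delta t_0[xH_0-H]$, considered in Ref.~\cite{Pandey22}. This quantity need not equal the observed drift \cite{Koksbang19}.

We turn to the distance. The usual focusing theorem \cite{Seitz} compares beams at a fixed expansion history. Here a smaller $H$ lengthens the path but also increases the focusing, so the sign of the net effect has to be established. We use the classical phase method of Pr\"ufer \cite{Prufer}.

Choose the unit of time so that $V_0=1$, and let $P=x^2HD'$. Then
\begin{equation}\label{system}
D'=\frac{P}{x^2H},\qquad P'=-\frac{x^3D}{H},\qquad D(0)=0,\quad P(0)=1 .
\end{equation}
The continuous phase $\theta=\arg(P+iD)$ satisfies
\begin{equation}\label{theta}
\theta'=\frac{x^{-2}\cos^2\theta+x^3\sin^2\theta}{H}>0,\qquad\theta(0)=0 .
\end{equation}
The distance turns over at the redshift $z_A$ where $\theta=\pi/2$. It first vanishes again at $\theta=\pi$, if that value is reached. Statements about the amplitude always refer to redshifts before this caustic.

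\begin{lemma}\label{L3}
Let $D_1$ and $D_2$ solve Eq.~(\ref{system}) for two expansion rates with $0<H_1\le H_2$ on $[0,\bar z]$. Then $\theta_1\ge\theta_2$ on this interval, and $D_1\ge D_2$ wherever $\theta_1\le\pi/2$. If $H_1<H_2$ for $z>0$, both inequalities are strict for $z>0$.
\end{lemma}

\begin{proof}
The right side of Eq.~(\ref{theta}) is Lipschitz in $\theta$ and strictly decreasing in $H$. The claims about $\theta$ follow from the comparison principle for scalar differential equations.

Next, Eq.~(\ref{system}) gives $(P^2+x^5D^2)'=5x^4D^2$. Integrating the logarithmic derivative, we obtain
\begin{equation}\label{Dg}
D^2=g\,\exp\Big(5\int_0^zx^4g\,dz\Big),\qquad g=\frac{D^2}{P^2+x^5D^2}=\frac{\sin^2\theta}{\cos^2\theta+x^5\sin^2\theta}.
\end{equation}
The rate $H$ enters this formula only through $\theta$, and $g$ is strictly increasing in $\theta$ on $[0,\pi/2]$. This proves the claims about $D$.
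\end{proof}

For $F$, the function $xD_F$ is positive and bounded on $z>0$, so $D_F$ has a maximum. Theorem \ref{T1} and Lemma \ref{L3} now give, for every admissible model,
\begin{equation}\label{Dbound}
z_A^W\le z_A\le z_A^F,\qquad D_F(z)\le D(z)\le D_W(z)\quad\text{for }0<z\le z_A^W .
\end{equation}

\section{Range of gravitational wave observables in the backreaction framework}\label{S4}

A circular binary of chirp mass $\mathcal M$, observed in its early inspiral at wave frequency $f$, has strain amplitude $4(G\mathcal M)^{5/3}(\pi f)^{2/3}\A(z)$ \cite{Maggiore,Rosado}, where
\begin{equation}
\A(z)=\frac{(1+z)^{5/3}}{D_L}=\frac{1}{x^{1/3}D}.
\end{equation}
Let $u=d\ln D/dN=\cot\theta/(xH)$. Then $d\ln\A/dN=-\frac13-u$. For $0<\theta<\pi$ this slope has the sign of
\begin{equation}\label{Phi}
\Phi=\theta-\frac\pi2-\arctan\frac{xH}{3}.
\end{equation}
Lowering $H$ raises $\theta$ and reduces the last angle. In the setting of Lemma \ref{L3} we therefore have $\Phi_1\ge\Phi_2$, strictly for $z>0$ if $H_1<H_2$ there.

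We first show that $z_{\min}$ is unambiguous. This step does not need the regions to be FLRW.

\begin{theorem}\label{T2}
Consider any solution of Eq.~(\ref{buchert}) with $\langle\rho\rangle>0$, $H>0$ and $\Q+\Lambda\ge0$. Before the first caustic, $\A$ has at most one stationary point, and such a point is a strict minimum.
\end{theorem}

\begin{proof}
Let $\Omega(z)=2x^3/(3H^2)$ be the matter density parameter at redshift $z$. The hypothesis gives $q\le\Omega/2$. Since $d\ln H/dN=1+q$, Eq.~(\ref{scheme}) and the definition of $\Omega$ give
\begin{equation}\label{riccati}
\frac{du}{dN}=-u^2-(2+q)u-\frac32\Omega,\qquad \frac{d\Omega}{dN}=\Omega(1-2q)\ge\Omega(1-\Omega).
\end{equation}
At a stationary point $z_1$ we have $u=-1/3$, and hence
\begin{equation}\label{second}
\frac{d^2\ln\A}{dN^2}=\frac32\Omega-\frac59-\frac q3\ge\frac43\Big(\Omega-\frac5{12}\Big).
\end{equation}

Suppose that $\Omega(z_1)\le5/12$. By Eq.~(\ref{riccati}), $\Omega$ can cross this level only upwards as $z$ increases. Thus $\Omega\le5/12$ on $[0,z_1]$, which means $H\ge\tilde H=(8x^3/5)^{1/2}$. For the rate $\tilde H$, Eq.~(\ref{system}) is solved by
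\begin{equation}
\tilde D\propto x^{\nu_+}-x^{\nu_-},\qquad \nu_\pm=\frac{-5\pm\sqrt{15}}{4}.
\end{equation}
This solution has no caustic and satisfies $\tilde u>\nu_+>-1/3$. Therefore $\Phi\le\tilde\Phi<0$ on $[0,z_1]$, contradicting $\Phi(z_1)=0$.

So $\Omega(z_1)>5/12$, and Eq.~(\ref{second}) makes every stationary point a strict minimum. There cannot be two, since a maximum would lie between them.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T3}
In every admissible model, $\A$ has exactly one stationary point before the first caustic. It is a minimum, at a redshift $z_{\min}$, and
\begin{equation}\label{main}
z_{\min}^W\le z_{\min}\le z_{\min}^F,\qquad \A_W(z)\le\A(z)\le\A_F(z)\quad\text{for }0<z\le z_A^W .
\end{equation}
Equality holds in a lower bound only for $W$, and in an upper bound only for $F$. Both models are admissible, so all four bounds are optimal.
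\end{theorem}

\begin{proof}
The amplitude $\A_F$ diverges as $z\to0$ and as $z\to\infty$, so $\Phi_F$ has a zero. Theorem \ref{T1} and Lemma \ref{L3} give $\Phi_W\ge\Phi\ge\Phi_F$, and all three are negative at $z=0$. Each therefore has a first zero, and these zeros are ordered as in Eq.~(\ref{main}). At the first zero of $\Phi$ we have $\theta<\pi$, so it precedes any caustic. By Theorem \ref{T2} it is the unique stationary point and is a minimum. The amplitude bounds follow from Eq.~(\ref{Dbound}). The equality cases follow from the strict forms of Theorem \ref{T1} and Lemma \ref{L3}.
\end{proof}

Beyond $z_A^W$, Eq.~(\ref{Dg}) still gives bounds, which we do not claim to be optimal. One replaces $g$ at each redshift by its least or greatest value over $\theta_F\le\theta\le\theta_W$. We also note that the admissible class shrinks as $t_c$ grows, so $z_{\min}^W$ is strictly increasing in $t_c$. At fixed density, the minimum can be moved to lower redshift only by allowing more tightly bound regions.

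{\it Relation to earlier models.} The model of Ref.~\cite{Pandey22} has $\Lambda=0$, a void with scale factor proportional to $t^\beta$, and a closed wall at development angle $3\pi/2$. Its parameter $f_o$ is the wall's volume fraction at turnaround. Take $\beta=1$, let the wall's density be fixed by its Friedmann equation, and put $\xi=1+3\pi/2$. The present wall fraction $\lambda$ and the parameters of our class are
\begin{equation}
\lambda=\frac{f_o}{f_o+8(1-f_o)(\xi/\pi)^3},\qquad H_0t_c=\frac{2\pi}{\xi}\,[1-(1+\xi)\lambda],\qquad \Omega_m=\frac{2\xi^2\lambda}{[1-(1+\xi)\lambda]^2}.
\end{equation}
For $f_o\le0.3$ we have $\lambda<0.0089$, $H_0t_c>1.03$ and $\Omega_m<2/3$. By Lemma \ref{L2} the model is then exactly $W$. This range includes the values $f_o=0.09$, $0.155$ and $0.232$ singled out in that work. Any other multi-domain model with the same $H_0$ and $\Omega_m$, and with no region collapsing before that wall, gives brighter sources up to $z_A^W$ and a larger $z_{\min}$.

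The lower bounds survive if we add massless voids of volume $V_u\propto t^{3\beta}$ with $2/3\le\beta<1$, again for $\Lambda=0$. Equation (\ref{buchert}) assigns such a void its own backreaction $3\beta(\beta-1)/t^2$. It adds $V_u(1-\beta)/t>0$ to the right side of the first of Eqs.~(\ref{moments}). To the second it adds
\begin{equation}
\frac{V_u}{Vt^2}\big[6(1-\beta)^2+3\beta(\beta-1)\big]=\frac{3V_u}{Vt^2}(1-\beta)(2-3\beta)\le0 .
\end{equation}
These signs preserve $t_0<t_*$ and the inequalities (\ref{eta}) and (\ref{cross}). Hence $H\ge H_W$, $\A\ge\A_W$ up to $z_A^W$, and $\A$ has no stationary point below $z_{\min}^W$.

The ensemble of Ref.~\cite{Pandey26}, with a hundred open and a hundred closed dust regions, is also of the form (\ref{model}). Its closed regions have development angles of at most $\pi/2$. Since $H_0\ge h_w(t_0)$, one may take $H_0t_c\ge2\pi$, and Theorem \ref{T3} applies whenever $\Omega_m\le1$.

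{\it Explicit bounds without closed regions.} For $\Lambda=0$ and $t_c=\infty$, both extremes are elementary. The wall is flat and $V_W=\frac32t^2(1+t/T)$ for a constant $T$. This volume history is familiar from Wiltshire's tracker solution \cite{Wiltshire}, where distances are assigned differently. In terms of time, Eq.~(\ref{scheme}) reads $\ddot D-H\dot D+D/V=0$. Substitution shows that two solutions are $t^{2/3}(T+t)^{4/3}$ and $t(4T+3t)$.

Let $s^3=t/(T+t)$ be the void fraction and put $p(s)=4s-s^4$. For $\Omega_m<1$ the initial conditions give
\begin{equation}
\Omega_m=\frac{4(1-s_0^3)}{(2+s_0^3)^2},\qquad x=\frac{s_0^2(1-s^3)}{s^2(1-s_0^3)},\qquad H_0D_W=\frac{2+s_0^3}{4s_0^3}\,\frac{s^2\,[p(s_0)-p(s)]}{(1-s^3)^2}.
\end{equation}
The redshifts $z_A^W$ and $z_{\min}^W$ are fixed, respectively, by
\begin{equation}
p(s_0)=\frac{3s(2+s^3)}{1+2s^3},\qquad p(s_0)=\frac{s(2+s^3)(14+s^3)}{4+11s^3}.
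\end{equation}
For $F$ we use Mattig's relation \cite{Mattig}. With $y=\sqrt{1+\Omega_mz}$ and $\Omega_k=1-\Omega_m$, it reads
\begin{equation}
H_0D_F=\frac{2(y-1)(y-\Omega_k)}{\Omega_m^2x^2},
\end{equation}
and $z_{\min}^F$ corresponds to the root $y>1$ of
\begin{equation}
4y^3-7(1+\Omega_k)y^2+16\Omega_ky-3\Omega_k(1+\Omega_k)=0 .
\end{equation}
As $\Omega_m\to1$, both bounds tend to the Einstein--de Sitter value $z_{\min}=33/16$.

For $\Omega_m=0.31$ we have $s_0\simeq0.7996$ and $p(s_0)\simeq2.7896$. The three roots are $s\simeq0.6023$, $s\simeq0.4990$ and $y\simeq1.5208$. They give $z_A^W\simeq1.82$ and
\begin{equation}
3.60\le z_{\min}\le4.24 .
\end{equation}
At $z=1$ the same formulas give $2.28\le\A/H_0\le2.33$. The amplitude there is thus fixed to about two per cent, whatever the distribution of voids and open or flat regions. None of these distributions reproduces the $\Lambda$CDM minimum at $2.63$ for this density.

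{\it Results that need no condition on $t_c$.} The proofs of the upper bounds use only $\Q\ge0$ and $H>0$. Consider any inhomogeneous multi-domain model that has always expanded and has $\Omega_m+\Omega_\Lambda=1$. Then $F$ is the flat $\Lambda$CDM model. Relative to it, the inhomogeneities make sources fainter up to $z_A$ and move the unique minimum to lower redshift.

Equation (\ref{Qbound}) also holds for every multi-domain model. Expanding Eq.~(\ref{scheme}) at small $z$ gives
\begin{equation}
\A=\frac{H_0}{z}\Big[1+\Big(\frac76+\frac{q_0}{2}\Big)z+O(z^2)\Big].
\end{equation}
Flat $\Lambda$CDM has $q_0=\frac32\Omega_m-1$, whereas a multi-domain model with $\Lambda=0$ has $q_0>-\frac32\Omega_m$. For a common $\Omega_m\le1/3$, the two amplitudes therefore cannot agree even to first order in $z$.

\section{Conclusions}\label{S5}

We have determined the extreme effects that an ensemble of FLRW regions can have on the inspiral amplitude in Buchert's framework. At fixed present parameters and earliest recollapse time, all admissible models lie between a void--wall model and the homogeneous model. This holds for the expansion rate at every redshift, for the amplitude up to $z_A^W$, and for the position of the amplitude minimum, which is always unique. The shift found numerically in Ref.~\cite{Pandey22} is thereby placed in an interval with optimal endpoints. For $\beta=1$ and $f_o\le0.3$, the model used there is the lower endpoint.

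The scope of these results is that of the model. The regions share a big bang, have no shear, and are not joined into an exact spacetime. Shear at their boundaries can strongly reduce the backreaction \cite{Mattsson}, and lensing scatter about the mean distance is not included. The optimal lower bounds require $t_c>t_H$. We have not found the optimal lower bound on $z_{\min}$ when regions may recollapse earlier, nor optimal amplitude bounds beyond $z_A^W$. Within the admissible class, the extremes over all multi-domain models are obtained by solving the linear equation (\ref{scheme}) for just two expansion histories.

\end{document}
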